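\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\hello}{\mathit{hello}}
\newcommand{\bye}{\mathit{bye}}
\newcommand{\inc}{\mathit{inc}}
\newcommand{\dec}{\mathit{dec}}
\newcommand{\snd}[1]{{!}#1}
\newcommand{\rcv}[1]{{?}#1}

\title{A short undecidability proof for synchronization in constrained
  reconfigurable broadcast networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a reconfigurable broadcast network, identical finite-state agents
send messages to their neighbours in a graph that changes over time.
The synchronization problem asks whether some such network can bring
all its agents to target states. Balasubramanian, Bertrand and Markey
proved that this problem is undecidable when at most $k$ links may
change between two broadcasts, by a reduction designed for $k=1$.

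We give a shorter proof, which works for every fixed~$k$. It uses two
kinds of agents and one averaging argument: some agent takes part in
fewer than $2k$ link changes per message it sends, and the protocol
forces any such agent to simulate a Minsky machine faithfully.
\end{abstract}

\section{Introduction}

Many distributed systems consist of an unknown number of agents running
one program, and parameterized verification seeks to analyse all their
instances together~\cite{GS92,Esp14}. In the ad~hoc networks of
Delzanno, Sangnier and Zavattaro~\cite{DSZ10}, the agents sit on the
nodes of a graph and communicate by local broadcast. A basic question
about them is \emph{synchronization}: is there a network in which all
agents can reach target states simultaneously?

The answer depends on how mobile the agents are. The problem is
undecidable for static graphs~\cite{DSZ10}, and solvable in polynomial
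time if the graph may change freely~\cite{DSZ10,DSTZ12,Fou15}.
Balasubramanian, Bertrand and Markey~\cite{BBM18} introduced the
intermediate \emph{$k$-constrained} semantics, which allows $k$ link
changes between consecutive broadcasts, and showed that synchronization
is undecidable there. Their proof, the only one we know of, simulates a
Minsky machine using control nodes, counter nodes and five families of
auxiliary nodes. These use up the available reconfigurations as they
arise: one increment is a sequence of nine broadcasts interleaved with
nine link changes. The construction is given for $k=1$.

In this paper we prove their theorem with no auxiliary nodes, no
acknowledgements and no reconfiguration during the simulation. An
increment is one broadcast, and $k$ appears only as a number of
repetitions. The sole external result we use is the undecidability of
halting for Minsky machines.

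Several ingredients are inherited. Encoding counters by populations of
nodes, and letting the synchronization objective reject faulty
simulations, is a standard technique (see~\cite{DSZ10,BBM18,GSS23}).
From~\cite{BBM18} we take the ideas of forcing deletions by a message
that cannot be received, of selecting a controller that has no
reconfiguration to spare, and of interleaving copies of an execution.
What is new is the accounting. Each link change is charged to both its
endpoints, and each counter node must hear from $4k$ controllers. The
cost of every node can then be read off its own sequence of actions,
whatever the rest of the network does.

Section~\ref{sec-undec} contains the whole proof. Independently of it,
Section~\ref{sec-bal} gives a short proof of another result
of~\cite{BBM18}, the equivalence between bounding reconfigurations at
each step and on average.

\section{Broadcast networks with bounded reconfiguration}

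We first recall the model, and then the constraints of~\cite{BBM18}.

\subsection{Protocols and executions}

\begin{definition}
A \emph{broadcast protocol} consists of a finite set $Q$ of states, a
set $I\subseteq Q$ of initial states, a finite alphabet $\Sigma$, and
transitions $q\xrightarrow{\snd a}q'$ (broadcasts) and
$q\xrightarrow{\rcv a}q'$ (receptions), with $q,q'\in Q$ and
$a\in\Sigma$.
\end{definition}

A \emph{configuration} is a finite nonempty simple graph whose nodes are
labelled by states. It is \emph{initial} if all labels are in~$I$; its
links are arbitrary. In a \emph{communication step}, one node takes a
transition $\snd a$, each of its neighbours takes a transition $\rcv a$,
and nothing else changes. In particular, a node can broadcast $a$ only
if all its neighbours can receive~$a$.\footnote{Equivalently for
synchronization, unspecified receptions may be sent to a sink state
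outside the target set.} A \emph{reconfiguration step} adds or deletes
any number of links, possibly none; each addition or deletion is a
\emph{link change}.

An \emph{execution} is a finite sequence of steps alternating between
the two kinds. It \emph{synchronizes} in $F\subseteq Q$ if it leads from
an initial configuration to one whose labels all lie in~$F$.

\subsection{Constraints on reconfigurations}

\begin{definition}
Let $k\in\mathbb N$. An execution is \emph{$k$-constrained} if each
reconfiguration step makes at most $k$ link changes. It is
\emph{$k$-balanced} if its first and last steps are communication steps
and it makes at most $k(B-1)$ link changes in total, where $B$ is its
number of broadcasts.
\end{definition}

A $k$-constrained execution with at least one broadcast becomes
$k$-balanced once a leading or trailing reconfiguration step is dropped.
This does not affect whether it synchronizes. The \emph{synchronization
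problem under $k$-constrained reconfigurations} asks, given a protocol
and a set~$F$, whether some $k$-constrained execution synchronizes
in~$F$.

\section{Synchronization under constrained reconfigurations}

\subsection{Undecidability for every $k$}\label{sec-undec}

\begin{theorem}\label{thm-main}
For every $k\in\mathbb N$, the synchronization problem under
$k$-constrained reconfigurations is undecidable, even with one initial
state and one target state.
\end{theorem}

\begin{proof}
A Minsky machine $M$ has finitely many locations, including
$\ell_{\mathit{in}}$ and $\ell_{\mathit{out}}$, and two counters ranging
over~$\mathbb N$. Each transition increments a counter, decrements a
positive counter, or checks that a counter is zero. We say that $M$
\emph{halts} if it has a run from $(\ell_{\mathit{in}},0,0)$ to
$(\ell_{\mathit{out}},0,0)$. This property is undecidable~\cite{Min67},
since any machine can be made to empty its counters before stopping.
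We assume $k\ge1$, and return to $k=0$ at the end.

Here is the idea. A \emph{token} stands for one unit of a counter, and a
\emph{controller} runs $M$ by listening to tokens. Call \emph{allowance}
of a node $2k$ times its number of broadcasts. Some node must take part
in fewer link changes than its allowance. Tokens are forced to spend
their whole allowance, and controllers all of it but one. Hence some
controller undergoes only forced changes, and these are harmless.

\paragraph{The protocol.}
The initial state is $q_0$ and the target set is $\{q_f\}$. An arrow
labelled by a word stands for a path through fresh states. For $j=1,2$,
the \emph{token part} has arrows
\[
 q_0\xrightarrow{\ (\rcv\hello)^{4k}\ } r
    \xrightarrow{\ \snd{\inc_j}\ } c_j
    \xrightarrow{\ \snd{\dec_j}\ } q_f .
\]
The states $r,c_1,c_2,q_f$ carry self-loops
$\rcv{z_0},\rcv{z_1},\rcv{z_2}$, except that $c_j$ has no loop
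$\rcv{z_j}$. Thus $z_j$ tests counter~$j$, and $z_0$ is a dummy message.

The \emph{controller part} contains the locations of $M$. With the
padding word $\pi=\rcv{\inc_1}\,\rcv{\dec_1}$, its arrows are
\[
\begin{array}{l@{\qquad}l}
 q_0\xrightarrow{\ \snd\hello\ \pi^{2k}\ }\ell_{\mathit{in}} & \\[1mm]
 \ell\xrightarrow{\ \rcv{\inc_j}\ }\ell'
   & \text{for each increment of counter $j$ from $\ell$ to $\ell'$,}\\[1mm]
 \ell\xrightarrow{\ \rcv{\dec_j}\ \pi^{2k-1}\ \snd{z_0}\ }\ell'
   & \text{for each decrement of counter $j$ from $\ell$ to $\ell'$,}\\[1mm]
 \ell\xrightarrow{\ \snd{z_j}\ \pi^{2k}\ }\ell'
   & \text{for each zero test of counter $j$ from $\ell$ to $\ell'$,}\\[1mm]
 \ell_{\mathit{out}}\xrightarrow{\ \pi^{2k-1}\ \snd\bye\ }q_f. &
\end{array}
\]
There are no other transitions. In particular, no state can receive
$\bye$.

A \emph{control word} is the label of a path from $q_0$ to $q_f$ made of
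these controller arrows. Each arrow has $2k$ letters $\rcv{\dec_1}$ or
$\rcv{\dec_2}$ per broadcast, except the last, which has one fewer.
Therefore
\begin{equation}\label{eq-count}
 \text{a control word with $b$ broadcasts contains $2kb-1$ decrements.}
\end{equation}
Read $\rcv{\inc_j}$, $\rcv{\dec_j}$ and $\snd{z_j}$ ($j=1,2$) as the
three operations on counter~$j$, and skip all other letters. A control
word is \emph{valid} if these operations can be executed from $(0,0)$
and lead to $(0,0)$. As $\pi$ is always executable and has no net
effect, $M$ halts if and only if a valid control word exists. We show
that this is also equivalent to synchronization.

\paragraph{From a valid word to a synchronizing execution.}
Let $w$ be a valid control word with $b$ broadcasts. It has $n=2kb-1$
decrements, hence also $n$ increments. Take the complete bipartite graph
with $4k$ controllers on one side and $n$ tokens on the other, and play
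$w$ without its final $\snd\bye$, changing no link. A broadcast letter
is performed by every controller in turn. A letter $\rcv{\inc_j}$ or
$\rcv{\dec_j}$ is sent to all controllers at once by a token in $r$ or
$c_j$, respectively. The first letter brings all tokens to~$r$, and from
then on the number of tokens in $c_j$ is the value of counter~$j$. By
validity every step is possible, and all tokens end in~$q_f$.

This \emph{simulation} takes $s=4k(b-1)+2n$ broadcasts. It remains to
delete the $4kn$ links, which takes $d=4n$ reconfiguration steps, and to
send the $4k$ messages $\bye$. Since $4kb=2n+2$, we have
\[
 s+4k=d+2 \qquad\text{and}\qquad 2\le s\le d .
\]
So there are enough broadcasts overall, and we use $d$ disjoint copies
of the graph to have them at the right times. Perform the simulations of
copies $1,\dots,d$ in order, and then the $\bye$ messages of copies
$1,\dots,d$ in order. Meanwhile, delete the links of copy~$i$, $k$ at a
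time, just after the broadcasts numbered
\[
 s+(i-1)d,\ \dots,\ s+id-1 .
\]
These ranges are disjoint. The deletions in copy $i$ start after its
simulation, because $is\le s+(i-1)d$. They end before its first $\bye$,
which is broadcast number $ds+4k(i-1)+1$, because
\[
 \bigl(ds+4k(i-1)+1\bigr)-(s+id-1)=(d-i)s+2i-d\ \ge\ d\ >\ 0 .
\]
This execution is $k$-constrained and brings every node to~$q_f$.

\paragraph{From a synchronizing execution to a valid word.}
Take a $k$-constrained synchronizing execution. As $q_0\ne q_f$, it has
$B\ge1$ broadcasts, and we may assume that it is $k$-balanced. Each node
is a token or a controller, according to its first transition. Let
$b(v)$ be the number of broadcasts of node~$v$, and $e(v)$ the number of
link changes having $v$ as an endpoint. Then
\[
 \sum_v e(v)\ \le\ 2k(B-1)\ <\ \sum_v 2k\,b(v),
\]
so we can fix a node $v$ with $e(v)<2k\,b(v)$. Every controller sends
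$\bye$, which nobody can receive. Hence:
\begin{equation}\label{eq-isolated}
 \text{every controller has no neighbour when it sends $\bye$.}
\end{equation}

A token broadcasts twice, and receives $\hello$ from $4k$ controllers.
These are distinct, as a controller sends $\hello$ only once, and
by~\eqref{eq-isolated} the $4k$ links are later deleted. A token thus
takes part in at least $4k=2k\cdot2$ changes, so $v$ is a controller.

Let $w$ be the control word performed by $v$, and $T$ the set of tokens
from which $v$ receives a decrement. A token sends only one decrement,
so $|T|=2k\,b(v)-1\ge e(v)$ by~\eqref{eq-count}.
By~\eqref{eq-isolated}, the link between $v$ and each member of $T$ is
deleted after that member's decrement. These deletions therefore account
for \emph{all} the link changes at~$v$. Using~\eqref{eq-isolated} once
more for the nodes outside $T$, we get:
\begin{quote}
$(*)$ each member of $T$ is adjacent to $v$ from the start until it has
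sent its decrement, and no other token is ever adjacent to~$v$.
\end{quote}

By $(*)$, the increments and decrements in $w$ are exactly the
broadcasts of the members of~$T$. So after each prefix of $w$, the
number of letters $\rcv{\inc_j}$ minus the number of letters
$\rcv{\dec_j}$ is the number of members of $T$ in state~$c_j$. This
number is never negative, and it is zero at the end of~$w$. It is also
zero whenever $v$ sends $z_j$, since a member of $T$ in $c_j$ would be a
neighbour of $v$ unable to receive~$z_j$. Thus $w$ is valid.

\paragraph{The case $k=0$.}
Use the protocol built for $k=1$, with $\snd{z_0}$ in place of
$\snd\bye$. A valid word can then be played to its end on the static
bipartite graph above. Conversely, in a static synchronizing execution,
the first node $v$ to broadcast is a controller. Property $(*)$ holds
for the set $T$ of tokens adjacent to~$v$, and $v$ receives all their
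broadcasts before entering~$q_f$. So its control word is valid, by the
preceding paragraph.\qed
\end{proof}

The restriction to simple topologies obtained in~\cite{BBM18} also
follows.

\begin{corollary}
For every $k\ge1$, synchronization under $k$-constrained
reconfigurations remains undecidable if all simple paths, or all
shortest paths, are required to have length at most $8k$ in every
configuration.
\end{corollary}

\begin{proof}
In the execution built from a valid word, each connected component has
at most $4k$ controllers, and every link has a controller as an
endpoint. A simple path thus has at most $8k$ links. The converse
direction made no assumption on the topology.\qed
\end{proof}

\subsection{From balanced to constrained executions}\label{sec-bal}

The schedule used above is an instance of a general fact, proved
in~\cite{BBM18} by cutting an execution into phases according to the
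sign of a potential. We keep their idea of using the first and last
broadcasts of extra copies as spare steps, and replace the phases by a
pipeline. We write $G\oplus H$ for the disjoint union of configurations,
and $G^N$ for the union of $N$ copies of~$G$.

\begin{theorem}[\cite{BBM18}]
If a $k$-balanced execution leads from $G$ to $G'$, then for some
$N\ge1$ a $k$-constrained execution leads from $G^N$ to $(G')^N$. Hence
some $k$-balanced execution synchronizes in $F$ if and only if some
$k$-constrained execution with at least one broadcast does.
\end{theorem}

\begin{proof}
Let $\rho=G_0G_1\cdots G_m$ be $k$-balanced, with $B$ broadcasts. We may
assume that it makes a link change, so that $k\ge1$ and $m\ge3$. Call
\emph{block} a group of at most $k$ link changes followed by one
broadcast. Any sequence of blocks is $k$-constrained.

Let $S=G_1\oplus\dots\oplus G_{m-1}$. Advancing $m-1$ copies by one step
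of $\rho$ each gives two moves:
\[
\begin{array}{l@{\qquad}l}
 \text{(a)}\quad G_1\oplus S\ \longrightarrow\ S\oplus G_m
   &\text{(advance $G_1,\dots,G_{m-1}$),}\\[1mm]
 \text{(b)}\quad G_0\oplus S\ \longrightarrow\ S\oplus G_{m-1}
   &\text{(advance $G_0,\dots,G_{m-2}$).}
\end{array}
\]
Move~(a) uses every step of $\rho$ except the first, and move~(b) every
step except the last. Each thus consists of $B-1$ broadcasts and at most
$k(B-1)$ link changes. As its steps act on distinct copies, they can be
split and reordered into $B-1$ blocks.

Let $p$ be the number of link changes needed to drive $G_0^{m-1}$ to $S$
along~$\rho$, and $q$ the number needed to drive $S$ to $G_m^{m-1}$.
Starting from $N=m-1+p+q$ copies of $G_0$, proceed as follows.
\begin{enumerate}
\item Drive $m-1$ copies to $S$, following each single link change by
  the first broadcast of a fresh copy. This gives
  $S\oplus G_1^p\oplus G_0^q$.
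\item Apply (a) $p$ times and (b) $q$ times. This gives
  $S\oplus G_m^p\oplus G_{m-1}^q$.
\item Drive $S$ to $G_m^{m-1}$, following each single link change by the
  last broadcast of one of the $q$ copies of $G_{m-1}$. This gives
  $G_m^N$.
\end{enumerate}
The result is a sequence of blocks. The converse implication in the
second claim was noted when the two constraints were defined.\qed
\end{proof}

\section{Conclusion}

Undecidability of synchronization under $k$-constrained reconfigurations
comes down to a double count: some node stays below its allowance of
link changes, and a suitably padded protocol makes that node a witness
of halting. The argument covers every $k$, and its positive instances
need only link deletions.

One constant is weaker than in~\cite{BBM18}: for $k=1$ their executions
use simple paths of length at most~$2$, whereas our bound is~$8$. We
leave open whether a path bound independent of $k$ suffices for
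undecidability for all~$k$.

\end{document}
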